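# Asymptotically Distribution-Free Covariance Structure Analysis in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Browne's asymptotically distribution-free (ADF) test of a covariance structure, also known as the optimal minimum distance test, when the number $d$ of variables grows with the sample size $n$. The test has long been known to fail unless $n$ is very large, and its standard corrections rest on an analogy with Hotelling's statistic. For data generated by independent, possibly skewed components, we derive its null distribution whenever $n$ exceeds $d(d+1)/2$ by a fixed factor. The mean is unknown, the covariance matrix may be arbitrarily ill-conditioned, and nonlinear structures such as factor models are covered. The chi-square calibration is asymptotically correct if and only if $d^3/n\to0$, and the Yuan–Bentler $F$ calibration is correct if and only if $d^2/n\to0$. An explicit recentering gives an asymptotically exact test over the whole range. For linear structures, we also expand the optimally weighted estimator and obtain the leading term of its bias over the same range.

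## 1 Introduction

Deciding whether a covariance matrix belongs to a parametric family is the central inferential task in factor analysis and structural equation modeling. The same task arises in panel models of earnings (Abowd and Card, 1989). The classical method that avoids a normality assumption weights the residual covariances by the inverse of their empirical covariance matrix. It is the ADF method of Browne (1984) in psychometrics and the optimal minimum distance method of Chamberlain (1982) in econometrics. For a fixed number $d$ of variables, the weighting is asymptotically optimal and the minimized discrepancy is asymptotically chi-square. However, the weight matrix has order $m=d(d+1)/2$ and is estimated from fourth moments. With twenty variables and a thousand observations, $m/n$ already exceeds $0.2$.

A first line of work documents the resulting failures. Hu, Bentler and Kano (1992), Muthén and Kaplan (1992), and Curran, West and Finch (1996) found by simulation that the test rejects correct models far too often unless the sample is very large. Altonji and Segal (1996) found a substantial bias toward zero in the estimator. Yuan and Bentler (1997) proposed a corrected statistic, and Yuan and Bentler (1999) proposed the $F$ reference distribution of Hotelling's $T^2$. Both proposals are justified asymptotically for fixed $d$. Deng, Yang and Marcoulides (2018) review the difficulties that arise with many variables.

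A second line studies general moment restrictions. Newey and Smith (2004) compute second-order biases for a fixed number of moments. Donald, Imbens and Newey (2003), Newey and Windmeijer (2009), and Chang, Chen and Chen (2015) let that number grow like a fractional power of $n$. Boot and Ligtenberg (2023) allow it to be proportional to $n$, provided that the moment vector is symmetric about zero.

Random matrix theory supplies a third group of results. Pan and Zhou (2011) proved asymptotic normality of Hotelling's statistic in proportional dimension for data with independent entries. Li, Pan and Zhou (2026) study when the $F$ approximation holds for such data. Feng, Zhou and Wang (2026) treat a regularized spatial-sign version under elliptical symmetry.

None of these theories covers the ADF statistic when $m$ is comparable with $n$. Its moment vector has about $d^2/2$ coordinates, all of which are functions of only $d$ variables. That vector is skewed even for Gaussian data. In addition, the number of estimated means and structural parameters is of order $d$, which is also the order of the standard deviation of the statistic. To our knowledge, neither the limit law in this regime nor a sharp sample size requirement has been available.

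This paper determines both under an independent-component model. First, we prove a central limit theorem that holds whenever $m/n$ stays below one. Its centering contains an explicit term that is absent from Hotelling's law. Second, we deduce that the chi-square test needs exactly $n\gg d^3$ and the $F$ test exactly $n\gg d^2$. In a Gaussian factor model, the limiting size of the nominal 5% $F$ test can reach 19%. Third, we give an asymptotically exact calibration for factor models and for linear structures. Fourth, we expand the estimator of a linear structure and show that intervals for scale parameters also need $n\gg d^3$.

The proof reduces the statistic to $\mathbf 1^\top P\mathbf 1$, where $P$ is a hat matrix, and replaces the entries of $\mathbf 1$ by random signs one at a time. Viewing Hotelling's statistic as a quadratic form in random signs goes back to Eaton and Efron (1970). As in Feng, Zhou and Wang (2026), we apply the central limit theorem of de Jong (1987) conditionally on a ridge hat matrix and evaluate its entries by a two-column Schur complement. A row-by-row comparison with a symmetrized sample is used by Li, Pan and Zhou (2026), where it transfers the Gaussian centering. Here each replacement leaves a drift, and the main work is to show that this drift concentrates and to compute it. The key estimate is that the regression coefficient vector, viewed as a $d\times d$ matrix, has small operator norm. The same estimate removes the estimated mean and the curvature of the model.

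Section 2 gives the model, the null distribution and the calibrated test. Section 3 treats the estimator, and Section 4 concludes. The proofs are in Appendices A–E.

## 2 Methodology and asymptotic theory

**Notation.** We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm F}$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. The space $\mathbb S$ of symmetric $d\times d$ matrices has dimension $m$ and inner product $\langle B,B'\rangle=\operatorname{tr}(BB')$. The operator $B\otimes B$ maps $B'$ to $\langle B,B'\rangle B$. The standard normal distribution function is $\Phi$, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$. All limits are taken as $d\to\infty$ with $n=n(d)$.

### 2.1 Covariance structures and the ADF statistic

Let $X_1,\dots,X_n\in\mathbb R^d$ be independent and identically distributed, with unknown mean $\mu_0$ and positive-definite covariance matrix $\Sigma_0$. Given $\mathcal M\subset\mathbb S$, the hypothesis of interest is $\Sigma_0\in\mathcal M$. With $S_i=(X_i-\bar X)(X_i-\bar X)^\top$, put
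$$
S=\frac1n\sum_{i=1}^nS_i,\qquad \hat\Gamma=\frac1n\sum_{i=1}^n(S_i-S)\otimes(S_i-S).
$$
The ADF statistic and the corrected statistic of Yuan and Bentler (1997) are
$$
T_n=n\inf_{\Sigma\in\mathcal M}\big\langle S-\Sigma,\hat\Gamma^{-1}(S-\Sigma)\big\rangle,
\qquad T_n^*=\frac{T_n}{1+T_n/n}.\tag{2.1}
$$
They may be defined arbitrarily when $\hat\Gamma$ is singular.

### 2.2 Independent-component model

We assume that $X_i=\mu_0+A\varepsilon_i$, where $A$ is a $d\times N$ matrix with $AA^\top=\Sigma_0$ and the $\varepsilon_i$ are independent copies of a vector $\varepsilon$. Let $U=\Sigma_0^{-1/2}A$ have columns $u_1,\dots,u_N$. Define
$$
x=U\varepsilon,\qquad y=xx^\top-I,\qquad \xi=|x|^2-d,\qquad
\mathcal M_0=\{\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}-I:\Sigma\in\mathcal M\}.
$$

**Assumption 1.** We have $\Sigma_0\in\mathcal M$, and the following hold with constants $c_0\in(0,1)$, $C_0>1$ and $C_p$ that do not depend on $d$.

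(i) $N\le C_0d$. The coordinates of $\varepsilon$ are independent, with mean zero, variance one and fourth moments $\kappa_j\ge1+c_0$. For every $p$, their $p$th absolute moments are at most $C_p$.

(ii) $m/n\le1-c_0$.

(iii) There is a subspace $L\subset\mathbb S$ of dimension $q\le C_0d$ with two properties.

- (a) For every $\Delta\in\mathcal M_0$, some $\ell\in L$ satisfies $\|\Delta-\ell\|_*\le C_0\|\Delta\|_{\rm F}^2$.
- (b) For every $\ell\in L$ with $\|\ell\|_{\rm F}\le1/C_0$, some $\Delta\in\mathcal M_0$ satisfies $\|\Delta-\ell\|_*\le C_0\|\ell\|_{\rm F}^2$.

Condition (i) allows skewed components with different distributions, and it does not restrict the eigenvalues of $\Sigma_0$. Condition (ii) is close to minimal, because $\hat\Gamma$ is singular when $n\le m$. It imposes no upper bound on $n$.

In (iii), $L$ is the standardized tangent space and $q$ is the number of free parameters. The condition holds trivially for a *linear structure* $\mathcal M=\Sigma_*+\mathcal L$, where $\Sigma_*$ is known and $\mathcal L$ is a known subspace of dimension $O(d)$. It also holds for the factor model, with weak or pervasive factors.

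**Proposition 2.1.** *Fix $K$, and let $\mathcal M$ consist of the matrices $\Lambda\Lambda^\top+\Psi$ with $\Lambda\in\mathbb R^{d\times K}$ and $\Psi\succeq0$ diagonal. Let $\Sigma_0=\Lambda_0\Lambda_0^\top+\Psi_0$ with $\Psi_0\succ0$. Suppose that $\lambda_{\min}(\Lambda_0^\top\Psi_0^{-1}\Lambda_0)$ is bounded away from zero, and that the projector $\Pi$ onto the range of $\Psi_0^{-1/2}\Lambda_0$ satisfies $\max_j\Pi_{jj}\to0$. Then Assumption 1(iii) holds for all large $d$, with $q=d(K+1)-K(K-1)/2$.*

### 2.3 Null distribution and feasible calibration

#### 2.3.1 The limit law

Let $k=m-q$ be the usual degrees of freedom. Put
$$
c=\frac kn,\qquad
v=\sup_{0\ne B\perp L}\frac{\operatorname{Cov}^2(\langle B,y\rangle,\xi)}{\operatorname{Var}\langle B,y\rangle}.
$$
Thus $v$ is the part of the variance of the squared Mahalanobis distance that the tested moments explain. It satisfies $0\le v\le\operatorname{Var}\xi=O(d)$.

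**Theorem 2.2.** *Under Assumption 1, $\hat\Gamma$ is invertible with probability tending to one, and*
$$
\frac{T_n^*-k-2c(1-c)(d+v)}{\sqrt{2k(1-c)}}\ \xrightarrow{d}\ N(0,1).\tag{2.2}
$$

Hotelling's law gives the same variance but the centering $k$. Since $\sqrt{2k}\sim d$, the additional term amounts to
$$
\lambda_n=2c\sqrt{1-c}\,(1+v/d)
$$
standard deviations, up to $o(1)$. The summand $d$ in (2.2) comes from the skewness of the moment vector in the sense of Mardia (1970). The summand $v$ comes from its skewness in the sense of Móri, Rohatgi and Székely (1994). The same two measures occur in the fixed-dimensional expansion of Hotelling's statistic (Fujikoshi, 1997).

**Corollary 2.3.** *Under Assumption 1, for fixed $\alpha\in(0,1)$,*
$$
\begin{aligned}
\mathbb P\{T_n>\chi^2_{k,1-\alpha}\}&=1-\Phi\{z_{1-\alpha}-d^3/(4n)\}+o(1),\\
\mathbb P\{T_n^*>\chi^2_{k,1-\alpha}\}&=1-\Phi\{(1-c)^{-1/2}z_{1-\alpha}-\lambda_n\}+o(1),\\
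\mathbb P\Big\{\tfrac{n-k}{nk}T_n>F_{k,n-k,1-\alpha}\Big\}&=1-\Phi\{z_{1-\alpha}-\lambda_n\}+o(1).
\end{aligned}
$$
*Hence the ADF test has limiting size $\alpha$ if and only if $d^3/n\to0$. The $F$ test has limiting size $\alpha$ if and only if $d^2/n\to0$.*

Table 1 evaluates these formulas. The corrected chi-square test omits the shift but also overstates the variance. The two errors partly cancel for moderate $c$, and the test becomes conservative for large $c$.

**Table 1.** Limiting sizes (%) at nominal level 5% when $v=0$.

| limit of $c$ | 0.1 | 0.2 | 0.3 | 0.5 | 2/3 | 0.8 |
|---|---|---|---|---|---|---|
| ADF chi-square | 100 | 100 | 100 | 100 | 100 | 100 |
| Corrected chi-square | 6.1 | 6.9 | 7.2 | 5.3 | 1.9 | 0.2 |
| $F$ test | 7.3 | 9.9 | 12.7 | 17.4 | 19.1 | 17.6 |

#### 2.3.2 Feasible centering

Only $v$ is unknown in (2.2). Given an estimate $\hat v$, define
$$
J_n=\frac{T_n^*-k-2c(1-c)(d+\hat v)}{\sqrt{2k(1-c)}}.
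$$
For a linear structure, let $\hat P$ be the orthogonal projector in $\mathbb R^n$ onto the space of vectors $(\langle B,S_i-\Sigma_*\rangle)_{i\le n}$ with $B\perp\mathcal L$. Put $\hat\xi_i=(X_i-\bar X)^\top S^{-1}(X_i-\bar X)-d$ and
$$
\hat v=\frac{|\hat\xi|^2}{n}-\frac{|(I-\hat P)\hat\xi|^2}{n-k}.\tag{2.3}
$$

**Theorem 2.4.** *Under Assumption 1, $J_n\xrightarrow{d}N(0,1)$ in each of the following cases.*

*(i) The data are Gaussian, $I\in L$, and $\hat v=0$.*

*(ii) The model is that of Proposition 2.1, $A=(\Lambda_0,\Psi_0^{1/2})$, and $\hat v=0$.*

*(iii) The structure is linear and $\hat v$ is given by (2.3).*

The calibrated test rejects when $J_n>z_{1-\alpha}$. The condition $I\in L$ says that the overall scale is a free parameter. Case (ii) is the factor model with independent factors and errors, whose skewness and kurtosis need not be estimated.

## 3 Bias of the optimally weighted estimator

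Consider a linear structure, and let $\hat\Sigma$ attain the minimum in (2.1). Each parameter of the model has the form $\langle D,\Sigma_0\rangle$, up to a known constant, for some deterministic $D\in\mathbb S$. Let $\zeta$ be the residual of $\langle\Sigma_0^{1/2}D\Sigma_0^{1/2},y\rangle$ after $L^2$ projection on the variables $\langle B,y\rangle$, $B\perp L$. This is the classical influence function. Assume that $\sigma^2=\mathbb E\zeta^2>0$.

**Theorem 3.1.** *For a linear structure satisfying Assumption 1 and every $\delta>0$,*
$$
\langle D,\hat\Sigma-\Sigma_0\rangle=\frac1n\sum_{i=1}^n\zeta_i-\frac dn\,\mathbb E(\zeta\xi)+O_{\mathbb P}\Big(\frac{\sigma d^{1+\delta}}n\Big).
$$

The quantity $\varrho_n=\mathbb E(\zeta\xi)/(\sigma\sqrt d)$ is bounded. When it stays away from zero, the bias term exceeds the remainder by a factor of order $d^{1/2-\delta}$.

**Corollary 3.2.** *In the setting of Theorem 3.1, if $n\ge d^{2+\delta}$ for some $\delta>0$, then*
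$$
\sqrt n\,\langle D,\hat\Sigma-\Sigma_0\rangle/\sigma+\varrho_n(d^3/n)^{1/2}\xrightarrow{d}N(0,1).
$$
*If $|\varrho_n|$ is bounded away from zero, then, without this growth condition, the interval $\langle D,\hat\Sigma\rangle\pm z_{1-\alpha/2}\,\sigma/\sqrt n$ has limiting coverage $1-\alpha$ if and only if $d^3/n\to0$. Its coverage tends to zero if $d^3/n\to\infty$.*

For example, take the model $\Sigma=\phi I$ with independent coordinates of common kurtosis $\kappa$. Then $\zeta=\phi\xi/d$ and $\varrho_n=\sqrt{\kappa-1}$, and
$$
\hat\phi/\phi=1-(\kappa-1)\frac dn+O_{\mathbb P}\big\{(nd)^{-1/2}+d^{1/2+\delta}/n\big\}.
$$
The bias is downward and grows with the kurtosis and with the number of moments, in line with the findings of Altonji and Segal (1996).

## 4 Conclusion

We obtained the null distribution of the ADF statistic whenever $m/n$ stays below one. The result gives sharp sample size requirements for the chi-square and $F$ calibrations, and it yields a closed-form replacement for them. For linear structures, the same analysis gives the leading bias of the estimator.

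The results are asymptotic, and we have not studied their finite-sample accuracy. They use independent components with moments of all orders. A common random scale, as in non-Gaussian elliptical laws, makes the leverages unequal and needs a separate analysis. The limit law of the estimator when $n$ is of order $d^2$ also remains open, since the remainder in Theorem 3.1 is then not negligible relative to the linear term.

## Appendix A. Quadratic moment vectors

Assumption 1 is in force in Appendices A–D, and $C$ denotes a constant depending only on the constants in it. Put
$$
\gamma=d/\sqrt n,\qquad \rho=(d/n)^{1/2},\qquad \eta=\gamma\rho=d^{3/2}/n .
$$
Since $n\ge d^2/2$, we have $\gamma\le C$, $\rho\le Cd^{-1/2}$ and $\eta\le C\min(\gamma,\rho)$. Also $k=d^2/2+O(d)$ and $1-c\ge c_0$.

We use a moment version of stochastic domination. We write $V\prec t$, or $V=O_\prec(t)$, if $\|V\|_{L^p}\le C_{p,\delta}\,d^\delta t$ for all $p\ge1$ and $\delta>0$. Such bounds are uniform in indices, deterministic unit vectors and deterministic signs. They are stable under products and conditional expectations.

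We use four inequalities, each for $p\ge2$.

1. (Whittle, 1960.) $\|a^\top\varepsilon\|_{L^p}\le C_p|a|$ and $\|\varepsilon^\top M\varepsilon-\operatorname{tr}M\|_{L^p}\le C_p\|M\|_{\rm F}$.
2. (Boucheron et al., 2005.) If $F$ is a function of independent variables and $F_j'$ results from resampling the $j$th one, then $\|F-\mathbb EF\|_{L^p}\le C_p\|\{\sum_j(F-F'_j)^2\}^{1/2}\|_{L^p}$.
3. (Burkholder, 1973.) Martingale differences satisfy $\|\sum_lD_l\|_{L^p}^2\le C_p\sum_l\|D_l\|_{L^p}^2$.
4. (Junge and Xu, 2003.) With $\|M\|_{(p)}=(\mathbb E\operatorname{tr}|M|^p)^{1/p}$, symmetric matrix martingale differences satisfy
$$
\Big\|\sum_lD_l\Big\|_{(p)}\le C_p\Big(\sum_l\|D_l\|_{(p)}^p\Big)^{1/p}+C_p\Big\|\Big(\sum_l\mathbb E_{l-1}D_l^2\Big)^{1/2}\Big\|_{(p)} .
$$

Below, $\mathbb E_l$ conditions on the first $l$ observations and $\mathbb E^{(l)}$ integrates out observation $l$. Let $F$ be a function of the sample, and suppose $F_l$ does not depend on observation $l$. The martingale differences of $F$ are $D_l=(\mathbb E_l-\mathbb E_{l-1})(F-F_l)$. For scalar $F$, inequality 3 gives
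$$
F-F_l\prec t\quad\Longrightarrow\quad F-\mathbb EF\prec\sqrt n\,t.\tag{A.1}
$$
For a symmetric matrix $F$ of order at most $d^2$, we have $\mathbb E_{l-1}D_l^2\preceq\mathbb E_{l-1}\mathbb E^{(l)}(F-F_l)^2$. Since $n^{1/p}\le C\sqrt n\,d^{2/p-1}$, inequality 4 with $p$ large gives
$$
\|F-F_l\|_{\rm op}\prec t,\quad\|\mathbb E^{(l)}(F-F_l)^2\|_{\rm op}\prec t'^2
\quad\Longrightarrow\quad\|F-\mathbb EF\|_{\rm op}\prec\sqrt n\,(t/d+t').\tag{A.2}
$$
Taking $(t,t')=(d/n,\sqrt d/n)$ and $(d^2/n,d/n)$, respectively, yields
$$
\Big\|\frac1n\sum_ix_ix_i^\top-I\Big\|_{\rm op}\prec\rho,\qquad
\Big\|\frac1n\sum_iy_i\otimes y_i\Big\|_{\rm op}\prec1.\tag{A.3}
$$

For $B\in\mathbb S$, the matrix $U^\top BU$ has the same norms as $B$, and $\langle B,y\rangle$ is its centered quadratic form in $\varepsilon$. The covariance operator of $y$ is therefore
$$
\Gamma=2\,\mathrm{Id}+\sum_{j=1}^N(\kappa_j-3)\,(u_ju_j^\top)\otimes(u_ju_j^\top),\qquad c_0\,\mathrm{Id}\preceq\Gamma\preceq C\,\mathrm{Id}.\tag{A.4}
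$$
Choose a basis $B_1,\dots,B_k$ of $L^\perp$ with $\langle B_a,\Gamma B_b\rangle=1\{a=b\}$. Define
$$
z=(\langle B_a,y\rangle)_{a\le k},\qquad[\theta]=\sum_a\theta_aB_a\quad(\theta\in\mathbb R^k),\qquad w=\mathbb E(z\xi).
$$
Then $\mathbb Ez=0$, $\mathbb Ezz^\top=I$, $\theta^\top z=\langle[\theta],y\rangle$ and $|w|^2=v$. Moreover, $\|[\theta]\|_{\rm F}\asymp|\theta|$ and $\|\theta^\top z\|_{L^p}\le C_p|\theta|$. We also need the norm
$$
\nu(B)=\|B\|_{\rm op}+\Big\{\sum_j(u_j^\top Bu_j)^2\Big\}^{1/2}\le2\|B\|_{\rm F}.
$$

**Lemma A.1.**

*(a) For $B,B',B''\in\mathbb S$, $\ |\mathbb E\langle B,y\rangle\langle B',y\rangle\langle B'',y\rangle|\le C\nu(B)\|B'\|_{\rm F}\|B''\|_{\rm F}$.*

*(b) For deterministic symmetric $M$, $\ z^\top Mz-\operatorname{tr}M\prec d^{3/2}\|M\|_{\rm op}$.*

*(c) $|z|^2=k+d\xi+O_\prec(d)$. If $z'$ is an independent copy of $z$, then $\mathbb E(z^\top z')^3=d^3+O_\prec(d^{5/2})$.*

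*Proof.* (a) Let $M=U^\top BU$, and define $M'$ and $M''$ similarly. The expectation is a third joint cumulant. It is thus a sum over the partitions of the six factors of $\varepsilon$ that connect the three forms and have no singleton. The block sizes are $(2,2,2)$, $(3,3)$, $(4,2)$ or $(6)$. Up to numerical coefficients and permutations of the three matrices, the resulting terms are
$$
\operatorname{tr}(MM'M''),\qquad\sum_{i,j}g_ig_jM_{ij}M'_{ij}M''_{ij},\qquad\sum_{i,j}g_ig_jM_{ii}M'_{ij}M''_{jj},
$$
$$
\sum_ig_iM_{ii}(M'M'')_{ii},\qquad\sum_ig_iM_{ii}M'_{ii}M''_{ii},
$$
where the $g_i$ denote bounded cumulants. If $M$ occupies an outer position in the third sum, that sum is at most $C(\sum_iM_{ii}^2)^{1/2}\|M'\|_{\rm F}\|M''\|_{\rm F}$. In every other case, Cauchy–Schwarz gives the bound $C\|M\|_{\rm op}\|M'\|_{\rm F}\|M''\|_{\rm F}$.

(b) Let $\|M\|_{\rm op}=1$, and write $z^\top Mz=\langle y,\mathsf My\rangle$ with $\|\mathsf M\|_{\rm op}\le C$. Then $H=\mathsf My$ satisfies $\|H\|_{\rm F}\prec d$. Resampling coordinate $j$ of $\varepsilon$ adds $t_ju_j$ to $x$, where $\max_j|t_j|\prec1$. It adds $R_j=t_j(u_jx^\top+xu_j^\top)+t_j^2u_ju_j^\top$ to $y$. The form changes by
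$$
4t_ju_j^\top Hx+2t_j^2u_j^\top Hu_j+\langle R_j,\mathsf MR_j\rangle .
$$
The last two terms are $O_\prec(d)$, and $\sum_j(u_j^\top Hx)^2=|Hx|^2\prec d^3$. The sum of the squared changes is therefore $O_\prec(d^3)$, and inequality 2 applies.

(c) We have $z^\top z'=\langle y,\Omega y'\rangle$ with $\Omega=\sum_aB_a\otimes B_a$. If $B\perp L$ and $u_j^\top Bu_j=0$ for all $j$, then $\Gamma B=2B$, and so $B=\sum_a\langle B_a,\Gamma B\rangle B_a=2\Omega B$. Hence $\Xi=\Omega-\mathrm{Id}/2$ is a bounded symmetric operator of rank at most $q+N=O(d)$. It follows that $\langle y,\Xi y\rangle\prec d$ and $\langle y,\Xi y'\rangle\prec\sqrt d$. Since $\xi\prec\sqrt d$,
$$
\|y\|_{\rm F}^2=|x|^4-2|x|^2+d=d^2+2d\xi+O_\prec(d),
$$
which proves the first claim.

Similarly, $\langle y,y'\rangle=(x^\top x')^2-d-\xi-\xi'$. With $\chi=x^\top x'/\sqrt d$, this gives
$$
z^\top z'=\tfrac d2(\chi^2-1)+O_\prec(\sqrt d).
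$$
Given $x'$, the variable $\chi$ is a linear form in $\varepsilon$ with variance $1+\xi'/d$ and coefficients $O_\prec(d^{-1/2})$. Its conditional cumulants of orders three to six are thus $O_\prec(d^{-1/2})$. Consequently $\mathbb E(\chi^2-1)^3=8+O_\prec(d^{-1/2})$. ∎

**Lemma A.2.** *There is $c_1>0$ such that, with probability at least $1-Ce^{-c_1n}$,*
$$
\sum_{i=1}^n(\langle B,y_i\rangle+t)^2\ge c_1n(\|B\|_{\rm F}^2+t^2)\qquad\text{for all }B\in\mathbb S,\ t\in\mathbb R.\tag{A.5}
$$

*Proof.* Let $\varphi_i=(\Gamma^{-1/2}y_i,1)\in\mathbb R^{m+1}$, so that $\mathbb E\varphi_i\varphi_i^\top=I$. It suffices to bound $\sum_i(\theta^\top\varphi_i)^2$ from below over unit vectors $\theta$.

We use the small-ball argument of Koltchinskii and Mendelson (2015). The Paley–Zygmund inequality gives $\mathbb P(|\theta^\top\varphi_i|\ge1/2)\ge3p_0$ for a constant $p_0>0$. Let $\psi$ equal $0$ on $[0,1/4]$, equal $1$ on $[1/2,\infty)$, and be linear in between. Then $t^2\ge\psi(|t|)/16$. Take a set $\Theta$ of unit vectors and an index set $J$. Apply symmetrization, contraction and the bounded-differences inequality to $\sum_{i\in J}\psi(|\theta^\top\varphi_i|)$. With independent random signs $s_i$, we obtain
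$$
\mathbb E\sup_{\Theta}\Big|\sum_{i\in J}s_i\theta^\top\varphi_i\Big|\le\frac{p_0|J|}{16}
\ \Longrightarrow\
\mathbb P\Big\{\inf_\Theta\sum_{i\in J}(\theta^\top\varphi_i)^2<\frac{p_0|J|}{16}\Big\}\le e^{-2p_0^2|J|}.\tag{A.6}
$$
For the whole sphere and the whole sample, the expectation is at most $\sqrt{n(m+1)}$. This settles the case $n\ge C_1m$ for a large constant $C_1$.

Now let $n<C_1m$. Split the sample into $J_1$ and $J_2$, with $|J_2|=\lfloor c_0n/2\rfloor$. Then $1/C_1\le m/|J_1|\le1-c_0/2$.

The Marchenko–Pastur theorem holds for independent copies of a centered isotropic vector $z\in\mathbb R^m$ whenever $(z^\top Mz-\operatorname{tr}M)/m\to0$ in probability for all sequences $M$ of bounded operator norm (Bai and Zhou, 2008; Yaskov, 2016). Lemma A.1(b) with $L=\{0\}$ verifies this condition. Put $\lambda_0=\{1-(1-c_0/2)^{1/2}\}^2/2$, and let $\mathcal V$ be the span of the eigenvectors of $|J_1|^{-1}\sum_{J_1}\varphi_i\varphi_i^\top$ with eigenvalues below $\lambda_0$. Applying the theorem along subsequences, and using interlacing for the last coordinate, gives $\mathbb E\dim\mathcal V=o(n)$. One observation changes $\dim\mathcal V$ by at most two. For fixed $\delta>0$, we therefore have $\dim\mathcal V\le\delta^2n$ outside an event of exponentially small probability.

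Condition on such a subsample $J_1$, and let $\Theta$ be the set of unit vectors within distance $\delta$ of $\mathcal V$. For unit $\theta\notin\Theta$, the sum over $J_1$ is at least $\lambda_0\delta^2|J_1|$. For $\Theta$ and $J_2$, the expectation in (A.6) is at most
$$
|J_2|^{1/2}\big(\sqrt{\dim\mathcal V}+\delta\sqrt{m+1}\big)\le2\delta\sqrt{n|J_2|}.
$$
Thus (A.6) applies when $\delta$ is small enough. ∎

## Appendix B. Ridge resolvents and the mean of the hat matrix

Let $Z$ have rows $z_i^\top$, and put
$$
G=(Z^\top Z+I)^{-1},\qquad P=ZGZ^\top,\qquad\beta(f)=GZ^\top f\quad(f\in\mathbb R^n),\qquad g=\frac1{n-k}.
$$
The unit ridge ensures $\|G\|_{\rm op}\le1$, so Lemma A.2 gives $\|G\|_{\rm op}\prec1/n$.

Deleting a bounded number of observations preserves Assumption 1, with a smaller $c_0$, and changes $c$ and $ng$ by $O(1/n)$. The estimates below therefore apply to such reduced samples as well.

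Let $G_l$ and $\beta_l$ be computed without observation $l$, and put $a_l=z_l^\top G_lz_l$ and $h_l(f)=z_l^\top\beta_l(f)$. The Sherman–Morrison formula gives
$$
G=G_l-\frac{G_lz_lz_l^\top G_l}{1+a_l},\qquad Gz_l=\frac{G_lz_l}{1+a_l},\qquad
\beta(f)-\beta_l(f)=\frac{f_l-h_l(f)}{1+a_l}\,G_lz_l .\tag{B.1}
$$
The scalar factor in the last formula is the residual $((I-P)f)_l$. Since $f^\top(I-P)f=\min_\theta\{|f-Z\theta|^2+|\theta|^2\}$, adding observation $l$ increases $f^\top(I-P)f'$ by
$$
\frac{\{f_l-h_l(f)\}\{f'_l-h_l(f')\}}{1+a_l}.\tag{B.2}
$$
By independence, $\theta^\top G_lz_l\prec1/n$ for unit $\theta$. Also $|G_lz_l|\prec d/n$ and $a_l\prec\gamma^2$.

**Lemma B.1.** *Let $F\in\mathbb R^k$ be a function of the sample. Suppose $F-F_l=t_lG_lz_l$, where $t_l\prec t$ and $F_l$ does not depend on observation $l$. Then*
$$
\theta^\top(F-\mathbb EF)\prec t/\sqrt n\quad(|\theta|=1),\qquad|F-\mathbb EF|\prec\gamma t,\qquad\nu([F-\mathbb EF])\prec\rho t .
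$$

*Proof.* The first bound follows from (A.1). Summing its square over $k$ coordinates gives the second. Summing over the $N$ bounded functionals $\theta\mapsto u_j^\top[\theta]u_j$ controls the second part of $\nu$.

For the operator norm, let $b\in\mathbb R^d$ be a unit vector. Each of the $d$ coordinates of $[G_lz_l]b$ is a linear form in $z_l$, with coefficient vector of length at most $C\|G_l\|_{\rm op}$. Hence, uniformly in $b$,
$$
\mathbb E^{(l)}t_l^2\,|[G_lz_l]b|^2\le Cd\,\|G_l\|_{\rm op}^2(\mathbb E^{(l)}t_l^4)^{1/2}\prec t^2d/n^2 .
$$
Moreover, $\|[F-F_l]\|_{\rm op}\prec td/n$. Now apply (A.2). ∎

From here on, $(z,\xi)$ without an index denotes a new observation independent of the sample, and $\mathbb E_z$ integrates it out.

**Lemma B.2.** *We have $\|\mathbb EG-gI\|_{\rm op}\prec\eta/n$, and $\nu([(G-gI)\theta])\prec\rho/n$ for unit $\theta$. There is a deterministic $\omega=1-c+O_\prec(\eta)$ such that*
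$$
\frac1{1+z^\top Gz}=\omega-(1-c)\rho^2\xi+O_\prec(\rho^2)=\omega+O_\prec(\eta).\tag{B.3}
$$

*Proof.* Lemma B.1 applies to $F=G\theta$ with $t=1/n$. For unit vectors, it gives
$$
\theta'^\top(G-\mathbb EG)\theta\prec n^{-3/2},\qquad\nu([(G-\mathbb EG)\theta])\prec\rho/n.\tag{B.4}
$$
Put $\tau=\mathbb E\operatorname{tr}G$ and $\omega=1/(1+\tau)$. Since $\operatorname{tr}(G_l-G)\prec d^2/n^2$, (A.1) gives $\operatorname{tr}G-\tau\prec\gamma\rho^2$. Lemma A.1(b) then gives $a_l-\tau\prec\eta$.

Take the bilinear form of the identity $I-G=\sum_lG_lz_lz_l^\top/(1+a_l)$ in two unit vectors, and take expectations. This yields
$$
\theta'^\top\theta=n\omega\,\mathbb E\theta'^\top G_1\theta+O_\prec(\eta)=n\omega\,\theta'^\top(\mathbb EG)\theta+O_\prec(\eta).
$$
Thus $\|n\omega\mathbb EG-I\|_{\rm op}\prec\eta$. Taking the trace and using $\omega\tau=1-\omega$ gives $\omega=1-c+O_\prec(\eta)$. The first two assertions follow from this and (B.4).

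Finally,
$$
z^\top Gz-\tau=z^\top(G-\mathbb EG)z+\{z^\top(\mathbb EG-gI)z-\operatorname{tr}(\mathbb EG-gI)\}+g(|z|^2-k).
$$
The first term is $O_\prec(\gamma\rho^2)$ by (B.4), conditionally on $z$. The second is $O_\prec(\eta^2)$ by Lemma A.1(b). The third is $gd\xi+O_\prec(\rho^2)$ by Lemma A.1(c). Expand $1/(1+a)$ around $a=\tau$. Since $\eta^2\le C\rho^2$ and $n\omega^2g=1-c+O_\prec(\eta)$, we obtain (B.3). ∎

**Lemma B.3.** *Let $f$ be a deterministic sign vector, or let $f_i=\zeta(\varepsilon_i)$ with $\zeta\prec1$ and $\mathbb E\zeta z=0$. Then $|\beta(f)|\prec\gamma$, $\ \nu([\beta(f)])\prec\rho$ and $h_l(f)\prec\gamma$.*

*Proof.* The inequality $|\beta_l(f)|^2\le\|G_l\|_{\rm op}|f|^2\prec1$ gives $h_l(f)\prec1$. By (B.1), Lemma B.1 applies to $\beta(f)$ with $t=1$. In both cases $\mathbb Ef_lz_l=0$. Hence, for unit $\theta$,
$$
\theta^\top\mathbb E\beta(f)=\sum_l\mathbb E\Big[f_l\,\theta^\top G_lz_l\Big(\frac1{1+a_l}-\omega\Big)\Big]\prec\eta .
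$$
This proves the first two bounds. The third follows from the first, applied without observation $l$. ∎

Put $\mu_G=\mathbb E_z\{z/(1+z^\top Gz)\}$. The coordinates of $z$ are orthonormal in $L^2$, so $|\mathbb E_z(zV)|\le(\mathbb E_zV^2)^{1/2}$ for every $V$. Thus (B.3) gives, in Euclidean norm,
$$
\mu_G=-(1-c)\rho^2w+O_\prec(\rho^2),\qquad|\mu_G|\prec\eta.\tag{B.5}
$$

**Lemma B.4.** *The mean $\vartheta=\mathbb EP_{12}$ satisfies $\vartheta=(1-c)d^2(d+v)/n^3+O_\prec(d^{5/2}/n^3)$. In particular,*
$$
n(n-1)\vartheta=2c(1-c)(d+v)+O_\prec(d\eta).\tag{B.6}
$$

*Proof.* In this proof, $G$ is computed without the first two observations. Put $b=z_1^\top Gz_2\prec d/n$ and $R=(1+z_1^\top Gz_1)(1+z_2^\top Gz_2)$. Then $R-b^2\ge1$, and the two-column Schur complement gives
$$
P_{12}=\frac b{R-b^2}=\frac bR+\frac{b^3}{R^2}+O_\prec(d^5/n^5).
$$
By (B.5), Lemma B.2 and $|w|^2=v\le Cd$,
$$
\mathbb E\frac bR=\mathbb E\mu_G^\top G\mu_G=(1-c)^2\rho^4gv+O_\prec(d^{5/2}/n^3).
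$$

For the cubic term, (B.3) gives $R^{-2}=(1-c)^4+O_\prec(\eta)$. Write $[Gz_2]=g[z_2]+[(G-gI)z_2]$. Both summands have Frobenius norm $O_\prec(d/n)$. By Lemma B.2, the second has $\nu$-norm $O_\prec(\rho d/n)$. Expand the cube $b^3=\langle[Gz_2],y_1\rangle^3$ and integrate over $y_1$, using Lemma A.1(a) for every term that contains the second summand. Together with Lemma A.1(c), this gives
$$
\mathbb Eb^3=g^3\,\mathbb E(z_1^\top z_2)^3+O_\prec(\rho d^3/n^3)=g^3d^3+O_\prec(d^{5/2}/n^3).
$$
Substituting $g=1/\{n(1-c)\}$ proves the first claim. The second follows from $d^2/n=2c\{1+O(1/d)\}$. ∎

**Lemma B.5.** *For a deterministic sign vector $s$, the variable $Y=\beta(s)^\top\mu_G$ satisfies $Y-\mathbb EY\prec\eta/\sqrt n$.*

*Proof.* Write $\beta=\beta(s)$. Adding observation $l$ changes $Y$ by $(\beta-\beta_l)^\top\mu_{G_l}+\beta^\top(\mu_G-\mu_{G_l})$. The first term is $O_\prec(\eta/n)$ by (B.1) and (B.5), because $G_l\mu_{G_l}$ is independent of $z_l$. The second equals
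$$
\frac1{1+a_l}\,\mathbb E_z\frac{(z^\top\beta)(z^\top G_lz_l)^2}{(1+z^\top Gz)(1+z^\top G_lz)} .
$$
Replacing the reciprocal of the denominator inside the expectation by $(1-c)^2$ costs $O_\prec(\eta\gamma d^2/n^2)$. By Lemmas A.1(a) and B.3, what remains is at most $C\nu([\beta])|G_lz_l|^2\prec\rho d^2/n^2$. Both bounds are $O_\prec(\eta/n)$, so (A.1) applies. ∎

## Appendix C. Sign replacement and the central limit theorem

**Proposition C.1.** *The variable $W=\mathbf 1^\top P\mathbf 1$ satisfies $W-k\prec d$ and*
$$
\frac{W-k-2c(1-c)(d+v)}{\sqrt{2k(1-c)}}\xrightarrow{d}N(0,1).
$$

*Proof.* Let $s_1,\dots,s_n$ be independent random signs, independent of the data. Put
$$
s^{(j)}=(1,\dots,1,s_{j+1},\dots,s_n)^\top,\qquad V_j=\frac{s^{(j)\top}Ps^{(j)}-k-j(j-1)\vartheta}{d}.
$$

*Step 1: one replacement.* Fix $j$ and write $h=h_j(s^{(j)})$. Let $W^\circ$ be the quadratic form in the remaining signs, computed without observation $j$. By (B.2), if the $j$th sign equals $\pm1$, the full quadratic form is $W^\circ+\psi\pm\varphi$, where
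$$
\psi=\frac{a_j-h^2}{1+a_j}\prec\gamma^2,\qquad\varphi=\frac{2h}{1+a_j}\prec\gamma .
$$
Set $\pi_j=2(j-1)\vartheta\prec\eta^2$ and $V^\circ=\{W^\circ-k-(j-1)(j-2)\vartheta\}/d$. Then
$$
V_j=V^\circ+(\psi+\varphi-\pi_j)/d,\qquad V_{j-1}=V^\circ+(\psi+s_j\varphi)/d,
$$
and $V^\circ$ is independent of $(\varepsilon_j,s_j)$. For a function $f$ with three bounded derivatives, Taylor's formula gives
$$
\begin{aligned}
\mathbb Ef(V_j)-\mathbb Ef(V_{j-1})={}&\frac1d\,\mathbb E\big[f'(V^\circ)(\mathbb E^{(j)}\varphi-\pi_j)\big]\\
&+\frac1{2d^2}\,\mathbb E\big[f''(V^\circ)\,\mathbb E^{(j)}\{2\psi\varphi-2\pi_j(\psi+\varphi)+\pi_j^2\}\big]+O_\prec(n^{-3/2}).
\end{aligned}\tag{C.1}
$$

By (B.1), $\varphi=2\sum_{i\ne j}P_{ji}s^{(j)}_i$. Given the signs, its mean is $\pi_j+2\vartheta\sum_{i>j}s_i$. Also, $\mathbb E^{(j)}\varphi$ is twice the variable of Lemma B.5 for the reduced sample. Therefore
$$
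\mathbb E^{(j)}\varphi-\pi_j\prec\eta/\sqrt n+\sqrt n\,d^3/n^3\le C\eta/\sqrt n .
$$

Next, $\mathbb E^{(j)}h=0$, and Lemmas A.1(a) and B.3 give $\mathbb E^{(j)}h^3\prec\rho\gamma^2=\gamma\eta$. By (B.3),
$$
\mathbb E^{(j)}\psi\varphi=2c(1-c)\,\mathbb E^{(j)}h-2(1-c)^2\,\mathbb E^{(j)}h^3+O_\prec(\gamma\eta)\prec\gamma\eta .
$$
The terms containing $\pi_j$ in the second line of (C.1) obey the same bound.

Since $\eta/(d\sqrt n)=\gamma\eta/d^2=\rho/n$, the right side of (C.1) is $O_\prec(\rho/n)$. Summing over $j$ gives
$$
\mathbb Ef(V_n)-\mathbb Ef(V_0)\to0.\tag{C.2}
$$

*Step 2: random signs.* We have $\operatorname{tr}P=k-\operatorname{tr}G$ and $\operatorname{tr}P^2=\operatorname{tr}(I-G)^2$. Both equal $k+O_\prec(\gamma^2)$. Moreover, $P_{ii}=a_i/(1+a_i)=c+O_\prec(\eta)$. The matrix $M$ obtained by deleting the diagonal of $P$ thus satisfies
$$
\|M\|_{\rm op}\le1,\qquad\|M\|_{\rm F}^2=k(1-c)+O_\prec(d^2\eta).
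$$
By de Jong (1987), deterministic symmetric matrices with zero diagonal and $\|M\|_{\rm op}/\|M\|_{\rm F}\to0$ satisfy $s^\top Ms/(\sqrt2\|M\|_{\rm F})\xrightarrow{d}N(0,1)$. Apply this conditionally on the data, along almost surely convergent subsequences. It follows that $dV_0/\sqrt{2k(1-c)}\xrightarrow{d}N(0,1)$. The ratio $2k(1-c)/d^2$ is bounded above and away from zero. Hence (C.2) and (B.6) prove the limit for $W$.

Finally, adding one observation changes $W$ by $\psi+\varphi\prec\gamma$, so (A.1) gives $W-\mathbb EW\prec d$. Also $\mathbb EW=\mathbb E\operatorname{tr}P+n(n-1)\vartheta=k+O_\prec(d)$. ∎

In what follows, $\beta=\beta(\mathbf 1)$ and $r=\mathbf 1-Z\beta$. Then $Z^\top r=\beta$ and $\mathbf 1^\top r=|r|^2+|\beta|^2=n-W$.

**Lemma C.2.**

*(a) If $\zeta=\langle H,y\rangle$ with $\|H\|_{\rm F}\le C$ and $\mathbb E\zeta z=0$, then*
$$
\sum_ir_i\zeta_i=\sum_i\zeta_i-(1-c)\,d\,\mathbb E(\zeta\xi)+O_\prec(d).
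$$

*(b) If $\varphi$ is $x$, or the orthogonal projection of $y$ on $L$, then $|\sum_ir_i\varphi_i|\prec\sqrt{nd}$.*

*Proof.* First let $\zeta\prec1$ be any centered function of one observation with $\mathbb E\zeta z=0$. By (B.2) and Lemma B.3, adding observation $l$ changes $\sum_i(r_i-1)\zeta_i$ by
$$
\frac{\{1-h_l(\mathbf 1)\}\{\zeta_l-h_l(\zeta)\}}{1+a_l}-\zeta_l\prec\gamma .
$$
Put $V=\{1-h_1(\mathbf 1)\}\{(1+a_1)^{-1}-\omega\}\prec\eta$. Since $\mathbb E\zeta_1\{1-h_1(\mathbf 1)\}=0$, we have $\mathbb Er_1\zeta_1=\mathbb EV\zeta_1$. Therefore (A.1) gives
$$
\sum_ir_i\zeta_i=\sum_i\zeta_i+n\mathbb E(V\zeta_1)+O_\prec(d).\tag{C.3}
$$

For (a), expansion (B.3) gives
$$
n\mathbb E(V\zeta_1)=-(1-c)\,d\,\mathbb E[\zeta_1\xi_1\{1-h_1(\mathbf 1)\}]+O_\prec(d).
$$
Since $\xi=\langle I,y\rangle$, Lemmas A.1(a) and B.3 give $\mathbb E\zeta_1\xi_1h_1(\mathbf 1)\prec\rho\sqrt d=\gamma$. This proves (a).

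For (b), write $\varphi=Mz+\zeta$ with $M=\mathbb E\varphi z^\top$. Then $\|M\|_{\rm op}\le C$. The vector $\zeta$ has dimension $O(d)$, is uncorrelated with $z$, and has unit linear forms with bounded moments. In particular, $|\mathbb E(V\zeta_1)|\prec\eta$. Applying (C.3) to each coordinate gives
$$
\Big|\sum_ir_i\varphi_i\Big|\le|M\beta|+\Big|\sum_i\zeta_i\Big|+O_\prec(n\eta+d^{3/2})\prec\sqrt{nd}.\qquad∎
$$

## Appendix D. Estimated mean, curvature and proofs of the main results

The statistics $T_n$ and $\hat v$ are unchanged by an invertible affine map of the data, provided the model is transformed accordingly. The estimator $\hat\Sigma$ is equivariant. We therefore take $X_i=x_i$.

Put $\hat y_i=S_i-I$ and $\bar y=S-I$. For $B\in\mathbb S$, define $e(B)\in\mathbb R^n$ by
$$
e(B)_i=\langle B,y_i-\hat y_i\rangle=2x_i^\top B\bar x-\bar x^\top B\bar x .
$$
We have $|\bar x|\prec\rho$ and $0\le\mathbf 1^\top r\le n$. Hence (A.3) and Lemma C.2(b) give
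$$
\sup_{\|B\|_{\rm op}\le1}|e(B)|\prec\sqrt d,\qquad\sup_{\|B\|_{\rm op}\le1}|r^\top e(B)|\prec d.\tag{D.1}
$$

Let $\mathcal E$ be the event on which three things hold: inequality (A.5); the same inequality with $\hat y_i$ and $c_1/4$ in place of $y_i$ and $c_1$; and $\|S-I\|_{\rm op}\le1/2$. By Lemma A.2, (A.3) and (D.1), $\mathbb P(\mathcal E)\to1$. In this appendix, all variables are understood to be restricted to $\mathcal E$. There we have
$$
\lambda_{\min}(\hat\Gamma)\ge c_1/4,\qquad
\lambda_{\max}(\hat\Gamma)\le\Big\|\frac1n\sum_i\hat y_i\otimes\hat y_i\Big\|_{\rm op}\prec1.\tag{D.2}
$$

Let $\hat Z$ have entries $\langle B_a,\hat y_i\rangle$, and let $\hat P$ be the orthogonal projector onto its range. For a linear structure, this is the projector in (2.3). Let $\hat\beta$ and $\hat r$ be the coefficients and residuals in the least squares regression of $\mathbf 1$ on $\hat Z$. Put $\hat W=\mathbf 1^\top\hat P\mathbf 1=n-|\hat r|^2$.

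**Lemma D.1.** *We have*
$$
\hat W-W\prec d\rho,\qquad\|[\hat\beta]\|_{\rm op}\prec\rho,\qquad\|\hat P-P\|_{\rm op}\prec\rho,\qquad
\Big\|\sum_i\hat r_i\hat y_i-\sum_ir_iy_i\Big\|_{\rm F}\prec d .
$$

*Proof.* Put $e=e([\beta])$, so that $\mathbf 1-\hat Z\beta=r+e$. Lemma B.3 and (D.1) give $|e|\prec\gamma$ and $r^\top e\prec d\rho$. Since $\theta^\top\hat Z^\top r=\theta^\top\beta-r^\top e([\theta])$, we also have $|\hat Z^\top r|\prec d$. The least singular values of $Z$ and $\hat Z$ are at least $\sqrt n/C$, and so $|\hat Pr|\prec\gamma$.

Now $\hat r=(I-\hat P)(r+e)$ and $\hat Z(\hat\beta-\beta)=\hat P(r+e)$. Consequently $|\hat r-r|\prec\gamma$ and $|\hat\beta-\beta|\prec\rho^2$, which gives the second bound. The first follows from
$$
|\hat r|^2=|r|^2+2r^\top e+|e|^2-|\hat P(r+e)|^2=n-W+O_\prec(d\rho).
$$

The orthogonal projector onto the range of $Z$ is within $\|G\|_{\rm op}$ of $P$, and within $C\|Z-\hat Z\|_{\rm op}/\sqrt n\prec\rho$ of $\hat P$. This gives the third bound. For the fourth, the inner product of the difference with $B$ is $\sum_i(\hat r_i-r_i)\langle B,\hat y_i\rangle-r^\top e(B)$. Apply Cauchy–Schwarz, (D.1) and (D.2). ∎

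*Proof of Theorem 2.2.* Let $Q(\Delta)=\langle\bar y-\Delta,\hat\Gamma^{-1}(\bar y-\Delta)\rangle$, so that $T_n=n\inf_{\mathcal M_0}Q$.

We first minimize $Q$ over $L$. The mean residual $\bar r=|\hat r|^2/n=1-\hat W/n$ is at least $c_1/4$. Define
$$
\Delta_L=\frac1{n\bar r}\sum_i\hat r_i\hat y_i,\qquad\hat B=[\hat\beta]/\bar r\in L^\perp.\tag{D.3}
$$
The normal equations $\hat Z^\top\hat r=0$ show that $\Delta_L\in L$. Since $\hat r_i-\bar r=-\langle[\hat\beta],\hat y_i-\bar y\rangle$, we have $\bar y-\Delta_L=\hat\Gamma\hat B$. Hence $Q(\Delta_L)=\langle\bar y,\hat B\rangle=(1-\bar r)/\bar r$, and for every $\Delta\in\mathbb S$,
$$
Q(\Delta)=Q(\Delta_L)+\langle\Delta-\Delta_L,\hat\Gamma^{-1}(\Delta-\Delta_L)\rangle-2\langle\hat B,\Delta\rangle.\tag{D.4}
$$
Thus $\Delta_L$ is the minimizer over $L$. Lemmas C.2(b) and D.1 give $\|\Delta_L\|_{\rm F}\prec\rho$ and $\|\hat B\|_{\rm op}\prec\rho$.

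Next we pass from $L$ to $\mathcal M_0$. For $\Delta\in\mathcal M_0$, Assumption 1(iii)(a) and $\hat B\perp L$ imply
$$
|\langle\hat B,\Delta\rangle|\le C_0\|\hat B\|_{\rm op}\|\Delta\|_{\rm F}^2\le2C_0\|\hat B\|_{\rm op}\big(\|\Delta-\Delta_L\|_{\rm F}^2+\|\Delta_L\|_{\rm F}^2\big).
$$
With probability tending to one, $4C_0\|\hat B\|_{\rm op}\lambda_{\max}(\hat\Gamma)\le1$ and $\|\Delta_L\|_{\rm F}\le1/C_0$. On this event, (D.4) gives
$$
\inf_{\mathcal M_0}Q\ge Q(\Delta_L)-4C_0\|\hat B\|_{\rm op}\|\Delta_L\|_{\rm F}^2 .
$$
Applying Assumption 1(iii)(b) to $\ell=\Delta_L$, and using (D.2) and (D.4), gives
$$
\inf_{\mathcal M_0}Q\le Q(\Delta_L)+C\|\Delta_L\|_{\rm F}^4+2C_0\|\hat B\|_{\rm op}\|\Delta_L\|_{\rm F}^2 .
$$
After multiplication by $n$, both errors are $O_\prec(n\rho^3)=O_\prec(d\rho)$, which is $o_{\mathbb P}(d)$. The map $t\mapsto t/(1+t/n)$ is 1-Lipschitz on $[0,\infty)$ and sends $nQ(\Delta_L)$ to $\hat W$. Therefore $T_n^*=\hat W+o_{\mathbb P}(d)=W+o_{\mathbb P}(d)$, and Proposition C.1 completes the proof. ∎

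*Proof of Corollary 2.3.* The convergence of distribution functions in (2.2) is uniform. The chi-square quantile is $t=k+z_{1-\alpha}\sqrt{2k}+o(d)$, which gives the second formula.

The $F$ test rejects when $T_n^*/n$ exceeds the $(1-\alpha)$-quantile of the $\mathrm{Beta}(k/2,(n-k)/2)$ law. Both parameters diverge, so $n$ times this quantile is $k+z_{1-\alpha}\sqrt{2k(1-c)}+o(d)$. This gives the third formula. Note that $\lambda_n\to0$ if and only if $c\to0$.

Finally, $T_n>t$ if and only if
$$
T_n^*-k>\frac t{1+t/n}-k=-\frac{kc}{1+c}+\frac{z_{1-\alpha}\sqrt{2k}}{(1+c)^2}+o(d).
$$
Here $kc/\sqrt{2k}\sim d^3/(4n)$. Along a subsequence on which $d^3/n$ is bounded, $c\to0$ and the first formula follows. Along a subsequence on which $d^3/n\to\infty$, both of its sides tend to one. ∎

*Proof of Theorem 2.4.* The coordinates of $w$ are $\langle B_a,\Gamma I\rangle$, so $v=0$ whenever $\Gamma I\in L$. By (A.4) and $\sum_ju_ju_j^\top=I$,
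$$
\Gamma I=\sum_j\{2+(\kappa_j-3)|u_j|^2\}\,u_ju_j^\top .
$$
In case (i), this equals $2I$. In case (ii), every $u_ju_j^\top$ lies in $L$, as shown in Appendix E. Theorem 2.2 settles both cases.

For (iii), it suffices to prove that $\hat v-v\prec\sqrt d$. Since $\hat\xi_i=\langle S^{-1},\hat y_i-\bar y\rangle$,
$$
\hat\xi_i-\xi_i=\langle S^{-1}-I,\hat y_i-\bar y\rangle-e(I)_i-\operatorname{tr}\bar y .
$$
Here $\|S^{-1}-I\|_{\rm F}\prec\rho\sqrt d=\gamma$ and $\operatorname{tr}\bar y\prec\rho$. Let $\boldsymbol\xi=(\xi_i)_{i\le n}$. By (D.1) and (D.2), $|\hat\xi-\boldsymbol\xi|^2/n\prec1$. Also $|\boldsymbol\xi|^2/n=\operatorname{Var}\xi+O_\prec(\gamma)$. Lemma D.1 now gives
$$
\hat v=\operatorname{Var}\xi-\frac{\boldsymbol\xi^\top(I-P)\boldsymbol\xi}{n-k}+O_\prec(\sqrt d).
$$

Write $\xi=w^\top z+\sqrt d\,\zeta$, and let $\boldsymbol\zeta=(\zeta_i)_{i\le n}$. Then $\zeta\prec1$, $\mathbb E\zeta z=0$ and $d\,\mathbb E\zeta^2=\operatorname{Var}\xi-v$. Since $|(I-P)Zw|=|ZGw|\le\|G\|_{\rm op}^{1/2}|w|\prec\rho$,
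$$
\boldsymbol\xi^\top(I-P)\boldsymbol\xi=d\,\boldsymbol\zeta^\top(I-P)\boldsymbol\zeta+O_\prec(d).
$$
By (B.2) and (A.1), $\boldsymbol\zeta^\top(I-P)\boldsymbol\zeta$ is within $O_\prec(\sqrt n)$ of its mean. By (B.3), that mean is
$$
n\,\mathbb E\frac{\zeta_1\{\zeta_1-h_1(\boldsymbol\zeta)\}}{1+a_1}=(n-k)\,\mathbb E\zeta^2+O_\prec(n\eta).
$$
The last three displays give $\hat v=v+O_\prec(\sqrt d)$. ∎

*Proof of Theorem 3.1.* Normalize $\sigma=1$. Then $\zeta=\langle H,y\rangle$, where $H-D\perp L$, $\|H\|_{\rm F}\le C$ and $\mathbb E\zeta z=0$. By (D.4), $\hat\Sigma-I=\Delta_L\in L$. Formula (D.3) and Lemmas C.2(a) and D.1 give
$$
\langle D,\Delta_L\rangle=\langle H,\Delta_L\rangle=\frac{\sum_i\zeta_i-(1-c)\,d\,\mathbb E(\zeta\xi)+O_\prec(d)}{n-\hat W}.
$$
The numerator is $O_\prec(\sqrt n+d^{3/2})$. The denominator is at least $c_1n/4$, and it equals $n(1-c)+O_\prec(d)$ by Proposition C.1 and Lemma D.1. Replacing it by $n(1-c)$ therefore costs $O_\prec(d/n)$. Removing the factor $(1-c)^{-1}$ from the linear term costs $O_\prec(c/\sqrt n)$, which is also $O_\prec(d/n)$. ∎

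*Proof of Corollary 3.2.* The variables $\zeta_i/\sigma$ have bounded moments, so Lyapunov's theorem applies to the linear term. After multiplication by $\sqrt n/\sigma$, the bias is $-\varrho_n(d^3/n)^{1/2}$, and the remainder is $O_{\mathbb P}(d^{1+\delta'}/\sqrt n)$ for every $\delta'>0$. This proves the limit.

Now let $|\varrho_n|$ be bounded away from zero. If $d^3/n\to\infty$, the bias diverges and dominates the remainder, so the coverage tends to zero. If $d^3/n$ and $\varrho_n$ have finite limits along a subsequence, the standardized error converges to a normal law with variance one. Its mean is zero only if $d^3/n\to0$. ∎

## Appendix E. The factor model

*Proof of Proposition 2.1.* Rescaling the coordinates conjugates $\mathcal M_0$ by an orthogonal matrix, so we may take $\Psi_0=I$. Put $R=\Sigma_0^{-1/2}$, $F_0=R\Lambda_0$, $\Pi^\perp=I-\Pi$ and $\pi=\max_j\Pi_{jj}$. The matrix $R$ commutes with $\Pi$ and satisfies $\|R\|_{\rm op}\le1$ and $R\Pi^\perp=\Pi^\perp$. The singular values of $F_0$ lie in $[s_0,1]$ for a constant $s_0>0$. For diagonal $D$ and large $d$,
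$$
\|D\Pi\|_{\rm F}\le\sqrt\pi\,\|D\|_{\rm F},\qquad
\|\Pi^\perp D\Pi^\perp\|_{\rm F}\ge(1-2\sqrt\pi)\|D\|_{\rm F}\ge\tfrac12\|D\|_{\rm F}.\tag{E.1}
$$
Define
$$
L=\{M+RDR:\ M\in\mathbb S,\ \Pi^\perp M\Pi^\perp=0,\ D\text{ diagonal}\}.
$$
By (E.1), the sum is direct, which gives the stated value of $q$. When $A=(\Lambda_0,I)$, the $u_j$ are the columns of $F_0$ and of $R$, so $u_ju_j^\top\in L$ for every $j$.

*Property (b).* Let $\ell=M+RDR\in L$ with $\|\ell\|_{\rm F}\le1/2$. By (E.1), $\|D\|_{\rm F}\le2\|\ell\|_{\rm F}$, and hence $\|M\|_{\rm F}\le3\|\ell\|_{\rm F}$. The matrix $B=(I-\Pi/2)MF_0(F_0^\top F_0)^{-1}$ satisfies $F_0B^\top+BF_0^\top=M$ and $\|B\|_{\rm F}\le C\|\ell\|_{\rm F}$. Take $\Lambda=R^{-1}(F_0+B)$ and $\Psi=I+D\succeq0$. The corresponding point of $\mathcal M_0$ is $\ell+BB^\top$, and $\|BB^\top\|_*\le C\|\ell\|_{\rm F}^2$.

*Property (a).* Every $\Delta\in\mathcal M_0$ has the form $\Delta=FF^\top-F_0F_0^\top+RDR$, with $F=R\Lambda$ and $D=\Psi-I$. Then $\Delta-\Pi^\perp FF^\top\Pi^\perp\in L$. Put $t=\|\Pi^\perp F\|_{\rm F}^2$ and $\delta=\|\Delta\|_{\rm F}$. It suffices to show that $t\le C\delta^2$.

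Since $\Psi\succeq0$, we have $FF^\top\preceq I+\Delta$, and so $t\le K(1+\delta)$. This proves the claim when $\delta\ge s_0^2/8$.

Suppose $\delta<s_0^2/8$, so that $t\le2K$. The identity $\Pi^\perp\Delta\Pi^\perp=\Pi^\perp(FF^\top+D)\Pi^\perp$ and (E.1) give $\|D\|_{\rm F}\le2(\delta+t)$. Therefore, for large $d$,
$$
\|(FF^\top-F_0F_0^\top)\Pi\|_{\rm F}\le\delta+\sqrt\pi\,\|D\|_{\rm F}\le2\delta+2\sqrt\pi\,t\le s_0^2/2 .
$$
It follows that $\Pi FF^\top\Pi\succeq(s_0^2/2)\Pi$. All $K$ singular values of $\Pi F$ are thus at least $s_0/\sqrt2$. Since $\Pi^\perp F_0=0$,
$$
\tfrac12s_0^2\,t\le\|\Pi^\perp FF^\top\Pi\|_{\rm F}^2\le8\delta^2+8\pi t^2\le8\delta^2+16K\pi t .
$$
As $\pi\to0$, this gives $t\le32\delta^2/s_0^2$ for large $d$. ∎
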